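\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\ra{\rightarrow}
\def\db{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ch}{ch}

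\title[Simple abelian fourfolds]{Dominating hyperk\"ahler fourfolds by simple abelian fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use extensions of stable complexes on an abelian surface to construct a
rational map of degree six from an abelian fourfold onto a hyperk\"ahler
fourfold, and we deform this map until the target has Picard rank one.
It follows that every abelian fourfold of split Weil type for $\bQ(\sqrt{-3})$
dominates a hyperk\"ahler fourfold. The very general such abelian fourfold is
simple. This answers a question of Engel, Hotchkiss, Kemboi, Marquand, Perry
and Schreieder.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold, i.e., a simply connected compact K\"ahler
manifold whose space of holomorphic two-forms is spanned by a symplectic form.
Some of the basic examples are images of abelian varieties under rational maps:
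Kummer surfaces, their Hilbert schemes of points, and the generalized Kummer
varieties of Beauville \cite{Be}. These are all resolutions of finite quotients,
and in dimension at least four such a construction forces the abelian variety to
split up to isogeny (see Example~\ref{exam:quot}). Engel, Hotchkiss, Kemboi,
Marquand, Perry and Schreieder \cite{Problems} ask whether a {\em simple}
abelian fourfold can dominate a hyperk\"ahler fourfold.

Hodge theory supplies candidates. O'Grady \cite{OG} and Markman \cite{Ma} showed
that the intermediate Jacobian of a projective manifold of Kummer type, i.e., a
projective deformation of a generalized Kummer variety, is an abelian fourfold
of Weil type. The two varieties are related by algebraic correspondences
\cite{Ma,VoFoot}. We show that for one imaginary quadratic field, Weil fourfolds
and fourfolds of Kummer type are related by rational maps.

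\begin{theo}\label{theo:main}
Let $B$ be a complex abelian fourfold of split Weil type for $\bQ(\sqrt{-3})$.
Then there exist an abelian fourfold $A$ isogenous to $B$, a projective
hyperk\"ahler fourfold $X$ of Kummer type, and a dominant rational map
$$A \dashrightarrow X$$
of degree six. In particular, $B$ dominates $X$. If $B$ is very general then it
is simple and $X$ has Picard rank one.
\end{theo}

The definition of split Weil type is recalled in Section~\ref{sect:questions};
these fourfolds have four moduli. The extra endomorphisms cannot be dispensed
with, and most dimensions admit no such example:

\begin{theo}\label{theo:converse}
Let $A$ be a simple complex abelian variety dominating a hyperk\"ahler manifold
of the same dimension. Then $\dim A$ is a power of two. If $\dim A=4$ then
$\End(A)\neq \bZ$.
\end{theo}

The proof of Theorem~\ref{theo:main} has the same outline as the Mori--Mukai
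construction of rational curves on K3 surfaces \cite{MM}: we build the map at a
special point of moduli, where there are extra algebraic classes, and then
deform it in the directions where those classes disappear. At the special point
both varieties come from moduli of stable complexes on a $(1,3)$-polarized
abelian surface $S$. The source is $S\times \widehat S$, and the map sends two
complexes to their unique nontrivial extension. This is an analog of a map of
Voisin for cubic fourfolds (Example~\ref{exam:voisin}).

A rational map has no reason to deform, and the main work is to control ours
along its indeterminacy locus. We show that it is resolved by a smooth fourfold
which is {\em immersed} as a Lagrangian in the product of the source and the
target. Whether such an immersion deforms can be read off from cohomology.

\section{Questions and examples}\label{sect:questions}

We work over $\bC$. The following appears in the list of open problems
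\cite{Problems}:

\begin{ques}\label{ques:main}
Is there a dominant rational map from a simple abelian fourfold to a
hyperk\"ahler fourfold?
\end{ques}

\begin{exam}\label{exam:quot}
The generalized Kummer fourfold of an abelian surface $S$ is a crepant
resolution of $S^2/{\mathfrak S}_3$. Its exceptional divisor lies over the
abelian surfaces fixed by the transpositions. On a simple abelian fourfold $A$,
a nontrivial automorphism has only finitely many fixed points. The quotient of
$A$ by a finite group preserving a symplectic form is therefore $\bQ$-factorial
and terminal, and has no crepant resolution unless the action is free.
\end{exam}

\begin{exam}\label{exam:voisin}
Let $F$ be the variety of lines on a general cubic fourfold, and $Z$ the
hyperk\"ahler eightfold built from its twisted cubics. Voisin \cite{VoCoiso}
constructed a rational map $F\times F\dashrightarrow Z$ of degree six.
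H.~Chen \cite{Ch} interpreted it as the formation of extensions between stable
objects whose classes are adjacent roots in a lattice of type $A_2$. We shall
use the same configuration in the Mukai lattice of an abelian surface, where the
moduli spaces attached to the roots are abelian fourfolds.
\end{exam}

We recall the relevant abelian varieties, following \cite[\S 5]{vG}. Put
$K=\bQ(\sqrt{-3})$. Consider an abelian fourfold $B$ with an embedding
$K\subset \End(B)\otimes\bQ$, and a polarization $E$ whose Rosati involution
induces conjugation on $K$. Then
$$H(x,y)=E(x,\sqrt{-3}\,y)+\sqrt{-3}\,E(x,y)$$
is a Hermitian form on the $K$-vector space $V=H_1(B,\bQ)$. We say that $B$ is
of {\em split Weil type} if $H$ is hyperbolic. Equivalently, $H$ has signature
$(2,2)$ and discriminant one.

Up to isogeny, these varieties are obtained as follows. Fix a hyperbolic
Hermitian space $(V,H)$ of rank four over $K$; it is unique up to isometry.
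Choose an orthogonal decomposition
\begin{equation}\label{eqn:weil}
V_{\bR}=V_+\oplus V_-
\end{equation}
into a positive and a negative definite plane over $K\otimes\bR$, and let the
complex structure act on $V_{\pm}$ as $\pm\sqrt{-3}/\sqrt{3}$. The group
$\SU(V_{\bR},H)$ permutes these decompositions transitively.

\begin{rema}
We do not know whether Theorem~\ref{theo:main} has an analog for other imaginary
quadratic fields, or whether a simple abelian fourfold can dominate a fourfold
of $\mathrm{K3}^{[2]}$ type.
\end{rema}

\section{Background results}

We write $q$ for the Beauville--Bogomolov form.

\begin{theo}\label{theo:HK} \cite{Be,Bo,Hu,Ve,HuTorelli}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item There is a constant $c>0$ with $\int_X\eta^{2n}=c\,q(\eta)^n$ for all
$\eta\in H^2(X,\bC)$. If $q(\eta)=0$ then $\eta^{n+1}=0$.
\item If $X$ has a rational $(1,1)$-class of positive square, it is projective.
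\item On each connected component of the moduli space of marked deformations of
$X$, the period map is a surjective local isomorphism, and manifolds with the
same period are bimeromorphic.
\end{enumerate}
\end{theo}

Let $S$ be an abelian surface and $\widehat S=\Pic^0(S)$. The even cohomology
$H^{ev}(S,\bZ)$ is a sum of four hyperbolic planes under the Mukai pairing
$$\langle (r,c,m),(r',c',m')\rangle=c\cdot c'-rm'-r'm,$$
and $\chi(E,F)=-\langle \ch E,\ch F\rangle$ for $E,F\in D^b(S)$.

Real divisor classes $\beta$ and $\omega$, with $\omega$ ample, determine a
stability condition on $D^b(S)$ \cite[\S\S 6, 11, 15]{Br} with central charge
$$Z(E)=\langle e^{\beta+i\omega},\ch E\rangle.$$
Its heart consists of the complexes $E$ with cohomology in degrees $-1$ and $0$
such that $\cH^{-1}(E)$ is torsion-free with Harder--Narasimhan $\omega$-slopes
$\le\beta\cdot\omega$, and the torsion-free part of $\cH^0(E)$ has
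Harder--Narasimhan slopes $>\beta\cdot\omega$. We write $\phi(E)$ for the phase
of a semistable object.

Let $\cE$ be a family of complexes on $S$ parametrized by a smooth projective
variety $Y$. For $\eta\in H^{ev}(S,\bQ)$, let
$\theta_{\cE}(\eta)\in H^2(Y,\bQ)$ be the degree-two part of
$-p_{Y*}(\ch(\cE)\,\eta^{\vee})$, where $(r,c,m)^{\vee}=(r,-c,m)$. This class is
additive in exact triangles. If $\eta$ is orthogonal to the Chern character of
the members of the family, it is unchanged when $\cE$ is twisted by a line
bundle from $Y$. Finally, writing $\widehat E$ for the Fourier--Mukai transform,
put
$$a(E)=(\det E,\det\widehat E)\in \Pic(S)\times\Pic(\widehat S).$$
This is also additive in exact triangles.

The next theorem is due to Yoshioka in the case of sheaves, and was extended to
complexes by Minamide, Yanagida and Yoshioka.

\begin{theo}\label{theo:moduli} \cite{Yo1,MYY}, \cite[\S 1]{Yo2}
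Let $w\in H^{ev}(S,\bZ)$ be a primitive algebraic class with $w^2>0$, and assume
that the stability condition lies on no wall for $w$. The stable objects of
class $w$ and fixed phase have a smooth connected projective moduli space $M(w)$
of dimension $w^2+2$, with tangent space $\Ext^1(E,E)$ at $E$.
\begin{enumerate}
\item If $w^2=2$ then $M(w)$ is an abelian fourfold.
\item If $w^2=6$ then $a$ maps $M(w)$ onto a component of
$\Pic(S)\times\Pic(\widehat S)$, and each fiber $X$ is a hyperk\"ahler fourfold
of Kummer type. There is a Hodge isometry $\theta:w^{\perp}\ra H^2(X,\bZ)$ such
that $f^*\theta=\theta_{\cE}$ whenever $f:Y\ra X$ is induced by a family $\cE$.
\end{enumerate}
\end{theo}

\section{Deformation results for Lagrangian immersions}

For submanifolds, the following is a theorem of Voisin \cite{VoLag}; see also
Ran \cite{Ran}. We need it for immersions, so we include a proof. It rests on
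Hitchin's observation \cite{Hi} that a real submanifold of half dimension on
which a holomorphic symplectic form vanishes is complex.

\begin{prop}\label{prop:deform}
Let $Y$ be a smooth manifold with complex structures $J_t$ and holomorphic
symplectic forms $\omega_t$, depending smoothly on $t$ near $0\in\bR^m$. Let
$\Gamma$ be a compact K\"ahler manifold and $g:\Gamma\ra (Y,J_0)$ a holomorphic
Lagrangian immersion. Assume that
$$g^*[\omega_t]=0\in H^2(\Gamma,\bC)\quad\text{for all } t.$$
Then for small $t$ there are a complex structure on $\Gamma$, inducing the given
orientation, and a holomorphic immersion $g_t:\Gamma\ra (Y,J_t)$ homotopic to
$g$.
\end{prop}

\begin{proof}
Contraction with $\omega_0$ identifies the normal bundle of $g$ with the bundle
of $(1,0)$-forms on $\Gamma$. Using the exponential map of a metric on $Y$, each
small $(1,0)$-form $\alpha$ of H\"older class $C^{2,1/2}$ gives an immersion
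$g_{\alpha}$ homotopic to $g$. By hypothesis,
$$\Psi(t,\alpha)=g_{\alpha}^*\omega_t$$
lies in the Banach space $\cB$ of exact complex two-forms of class $C^{1,1/2}$.
The map $\Psi$ is smooth and vanishes at $(0,0)$, where its derivative in the
second variable is $\alpha\mapsto d\alpha$ by Cartan's formula.

Let $G$ be the Green operator, and define a bounded operator on $\cB$ by
$$Q\psi=d\,\db^*G(\psi^{0,2}).$$
Since $\psi^{0,2}$ is $\db$-exact, we have $(Q\psi)^{0,2}=\psi^{0,2}$. Thus $Q$
is a projection with kernel $\cB'=\{\psi\in\cB:\psi^{0,2}=0\}$. Every element of
$\cB'$ is the differential of a $(1,0)$-form. Indeed, the $(0,1)$-part of a
primitive is $\db$-closed, hence the sum of a harmonic form and some $\db u$,
and $d\db u=-d\partial u$. So $d$ maps the $(1,0)$-forms onto $\cB'$, and its
kernel $H^0(\Gamma,\Omega^1_{\Gamma})$ is finite-dimensional. The implicit
function theorem yields $\alpha(t)$, tending to zero with $t$, such that
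$(1-Q)\Psi(t,\alpha(t))=0$.

Put $g_t=g_{\alpha(t)}$ and $\psi=g_t^*\omega_t$. Then $\psi=Q\psi=d\beta$ for a
$(0,1)$-form $\beta$ with $\db^*\beta=0$. We also have $\partial^*\beta=0$ for
reasons of type, so the K\"ahler identity $\Delta_{\partial}=\Delta_{\db}$ gives
$\|\partial\beta\|=\|\db\beta\|$ in $L^2$. In other words,
\begin{equation}\label{eqn:half}
\|\psi^{0,2}\|^2=\tfrac12\|\psi\|^2.
\end{equation}

Now fix $x\in\Gamma$. Choose complex linear coordinates $z_i,w_i$ on $T_{g(x)}Y$
with $\omega_0=\sum z_i\wedge w_i$ and $dg(T_x\Gamma)=\{w=0\}$. For small $t$,
there are nearby $J_t$-linear coordinates $z'_i,w'_i$ on $T_{g_t(x)}Y$ with
$\omega_t=\sum z'_i\wedge w'_i$. The forms $g_t^*z'_i$ are a basis of
$(1,0)$-forms for a complex structure $J'$ on $T_x\Gamma$ close to the original
one, and
$$\psi=\sum g_t^*z'_i\wedge g_t^*w'_i$$
has no $(0,2)$-part with respect to $J'$. Therefore
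$|\psi^{0,2}|\le\frac12|\psi|$ at $x$ once $t$ is small, and by compactness this
holds uniformly in $x$. Comparing with (\ref{eqn:half}), we find $\psi=0$.

The vanishing of $\psi$ forces the $g_t^*w'_i$ to be $J'$-linear. Hence
$dg_t(T_x\Gamma)$ is a complex subspace for $J_t$. The local images of $g_t$ are
therefore complex submanifolds, and they give $\Gamma$ the required complex
structure.
\end{proof}

\section{Abelian surfaces of type $(1,3)$}\label{sect:surface}

From now on, $S$ is an abelian surface whose N\'eron--Severi group is generated
by the class $\ell$ of a symmetric ample line bundle $L$, with $\ell^2=6$. Thus
$h^0(L)=3$, every line bundle of class $\ell$ is a translate of $L$, and the
group $K(L)$ of translations preserving $L$ has order nine.

\begin{lemm}\label{lemm:net}
The net $|L|$ has no base points, and $h^0(I_x^2\otimes L)\le 1$ for every
$x\in S$.
\end{lemm}

\begin{proof}
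The members of $|L|$ are integral of arithmetic genus four. Their geometric
genus is at least two, since $S$ contains no rational or elliptic curves. So
each has at most two singular points, and no point of multiplicity $\ge 3$. The
base locus is invariant under $K(L)$ and has at most six points, so it is empty.
Let $\lambda:S\ra\bP^2$ be the resulting morphism.

Let $\Sigma$ be the set of points $x$ with $h^0(I_x^2\otimes L)\ge 2$, i.e.,
such that all members through $x$ are singular at $x$. It is invariant under
$K(L)$ and under $-1$. Moreover, $\lambda$ is injective on $\Sigma$, as
otherwise two members would have intersection number at least eight.

Suppose that $x\in\Sigma$, and consider the pencil of members through $x$. After
blowing up $x$, these curves have self-intersection two and arithmetic genus
three. Blowing up the two remaining simple base points, we obtain a genus-three
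fibration over $\bP^1$ whose total space has Euler characteristic $3$. By
\cite[III.11]{BHPV} it has at most $3-2\cdot(-4)=11$ singular fibers. Every
other point of $\Sigma$ is a singular point of a fiber, and no two of them lie
on the same fiber. Thus $|\Sigma|\le 12$, and $\Sigma$ is a single coset of
$K(L)$.

Since $|\Sigma|$ is odd, we may assume that $x=-x$. Lift $-1$ to an involution
of $L$ acting trivially on the fiber at $x$. A nonzero anti-invariant section
would vanish to odd order at $x$. This order is not one, because $x\in\Sigma$,
and it cannot be three or more. So all sections are invariant and
$\lambda(-z)=\lambda(z)$ for all $z$. This contradicts the injectivity of
$\lambda$ on $x+K(L)$.
\end{proof}

We use the stability condition with $\beta=\ell/2$ and
$\omega=\ell/(2\sqrt3)$. Its heart is the tilt at the slope $k/r=1/2$, where $r$
is the rank and $c_1=k\ell$. With $\zeta=e^{\pi i/3}$, its central charge is
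\begin{equation}\label{eqn:charge}
Z(r,k\ell,m)=(2k-m)+(2k-r)\zeta,
\end{equation}
which takes values in the lattice $\bZ[\zeta]$. Put
$$e_1=(1,\ell,2),\qquad e_2=(-1,0,1),\qquad v=e_1+e_2=(0,\ell,3).$$
The intersection numbers are
\begin{equation}\label{eqn:lattice}
\begin{array}{c|cc}
 & e_1 & e_2\\
\hline
e_1 & 2 & 1\\
e_2 & 1 & 2
\end{array}
\end{equation}
so that $v^2=6$. Define $e_j$ for all $j\in\bZ$ by $e_{j+2}=e_{j+1}-e_j$. Then
$e_j^2=2$, $e_{j+3}=-e_j$ and $Z(e_j)=\zeta^j$. The vectors $Z(e_j)$ and
$Z(v)=2\zeta-1$ are primitive in $\bZ[\zeta]$, so they are not sums of two
central charges of equal phase. Hence our stability condition lies on no wall
for $e_j$ or $v$, and Theorem~\ref{theo:moduli} applies.

Let $M_j$ be the abelian fourfold of stable objects of class $e_j$ and phase
$j/3$, so that $M_{j+3}=M_j[1]$. Let $M$ be the eightfold of stable objects of
class $v$ and phase $1/2$.

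\begin{lemm}\label{lemm:explicit}
There are isomorphisms $S\times\widehat S\ra M_1$ and $S\times\widehat S\ra M_2$
given by
$$(x,P)\mapsto I_x\otimes L\otimes P,\qquad
(y,P)\mapsto I_y^{\vee}\otimes P[1],$$
where $I_y^{\vee}$ is the derived dual of the ideal sheaf.
\end{lemm}

\begin{proof}
The second complex has $\cH^{-1}=P$ and $\cH^0=\cO_y$. So both objects lie in
the heart, and both have $2k-r=1$, the least possible positive value. By
(\ref{eqn:charge}), they are stable provided they receive no nonzero maps from
objects of phase one. Such objects are iterated extensions of sheaves $\cO_z$
and of shifts $W[1]$ of slope-semistable torsion-free sheaves of slope $1/2$.
For the first object the vanishing is clear. For the second, we have
$$\Hom(\cO_z,I_y^{\vee}[1])=\Hom(I_y,\cO_z[-1])=0$$
and
$$\Hom(W[1],I_y^{\vee}\otimes P[1])=\Hom(W,P)=0.$$
We obtain injective morphisms between smooth connected projective fourfolds, and
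these are isomorphisms.
\end{proof}

Lattice-point arguments like the next one are well known; see, e.g.,
\cite{LLPZ}.

\begin{lemm}\label{lemm:ext}
Let $F$ and $G$ be stable, with $\phi(F)<\phi(G)<\phi(F)+1$, and assume that
$Z(F)$ and $Z(G)$ form a basis of $\bZ[\zeta]$. Then the middle term of every
nonsplit triangle $F\ra E\ra G\ra F[1]$ is stable.
\end{lemm}

\begin{proof}
The stable factors of $E$ have phases in $[\phi(F),\phi(G)]$. Their central
charges are thus nonnegative integral combinations of $Z(F)$ and $Z(G)$, with
sum $Z(F)+Z(G)$. If $E$ is not stable, it has exactly two factors, and its first
Harder--Narasimhan factor $G'\ra E$ is stable of phase $\phi(G)$. Since
$\Hom(G',F)=0$, the composition $G'\ra G$ is nonzero. It is then an isomorphism,
and the triangle splits.
\end{proof}

Let $F\in M_j$ and $G\in M_{j+1}$. Applying the lemma to the pair $(G,F[1])$, we
see that the cone of any nonzero map $F\ra G$ belongs to $M_{j+2}$. By stability
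and Serre duality, $\Ext^i(G,F)=0$ for $i\neq 1,2$. Since $\chi(G,F)=-1$, this
gives
\begin{equation}\label{eqn:chi}
\dim\Ext^1(G,F)=1+\dim\Hom(F,G).
\end{equation}

\begin{lemm}\label{lemm:hom}
For every $j$, and all $F\in M_j$ and $G\in M_{j+1}$, we have
$\dim\Hom(F,G)\le 1$.
\end{lemm}

\begin{proof}
First let $j=1$. By Lemma~\ref{lemm:explicit},
\begin{equation}\label{eqn:sections}
\Ext^1(G,F)=H^0(I_x\otimes I_y\otimes L')
\end{equation}
for a line bundle $L'$ of class $\ell$; the higher $\Tor$ sheaves of $I_x$ and
$I_y$ vanish. The kernel of $I_x\otimes I_y\ra I_xI_y$ is $\Tor_2(\cO_x,\cO_y)$,
which is zero if $x\neq y$ and has length one if $x=y$. In either case,
Lemma~\ref{lemm:net} shows that (\ref{eqn:sections}) has dimension at most two.
Now apply (\ref{eqn:chi}). By shifting, the lemma holds whenever
$j\equiv 1\pmod 3$.

It remains to show that failure for $j$ implies failure for $j+1$. Suppose that
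$\dim\Hom(F,G)\ge 2$. Taking cones defines a morphism
$\bP(\Hom(F,G))\ra M_{j+2}$. Its target is an abelian variety, so it is
constant, with value $N$ say. Each nonzero $u:F\ra G$ thus fits in a triangle
$$F\stackrel{u}{\ra}G\stackrel{c_u}{\ra}N\ra F[1].$$
The kernel of composition with $c_u$ on $\Hom(F,G)$ is the line $\bC u$. So
independent maps $u,u'$ give independent maps $c_u,c_{u'}$, and
$\dim\Hom(G,N)\ge 2$.
\end{proof}

\begin{coro}\label{coro:key}
Let $F\in M_1$ and $G\in M_2$. If $u:F\ra G$ and $\xi:G\ra F[1]$ are nonzero,
then $\xi\circ u\neq 0$.
\end{coro}

\begin{proof}
Complete $u$ to a triangle
$F\ra G\stackrel{c}{\ra}N\stackrel{\delta}{\ra}F[1]$, with $N\in M_3$. Since $G$
is indecomposable, $\delta\neq 0$. As $F[1]\in M_4$, Lemma~\ref{lemm:hom} shows
that $\delta$ spans $\Hom(N,F[1])$. If $\xi\circ u=0$ then $\xi$ factors through
$c$, so it is a multiple of $\delta\circ c=0$.
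\end{proof}

\section{The space of extensions}\label{sect:extensions}

Lemma~\ref{lemm:explicit} provides universal families $\cF$ and $\cG$ over
$M_1\times M_2$. The relative derived Hom from $\cG$ to $\cF[1]$ has fiberwise
cohomology $\Ext^1(G,F)$ in degree zero and $\Ext^2(G,F)$ in degree one. It is
therefore represented by a map of vector bundles
$$\partial:W^0\ra W^1,\qquad
\operatorname{rk}W^0=\operatorname{rk}W^1+1.$$
In the bundle of lines $\bP(W^0)$, let $\widetilde\Gamma$ be the zero scheme of
the induced map $\cO(-1)\ra W^1$. The projection
$$\pi:\widetilde\Gamma\ra M_1\times M_2$$
has fiber $\bP(\Ext^1(G,F))$ over $(F,G)$, and over $\widetilde\Gamma$ there is
a universal triangle
\begin{equation}\label{eqn:universal}
\cF\otimes\cO(1)\ra\cE\ra\cG\ra\cF\otimes\cO(1)[1].
\end{equation}
By Lemma~\ref{lemm:ext}, the family $\cE$ defines a morphism
$f:\widetilde\Gamma\ra M$.

\begin{prop}\label{prop:immersion}
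The scheme $\widetilde\Gamma$ is smooth and connected of dimension eight, the
morphism $\pi$ is birational, and
$$(\pi,f):\widetilde\Gamma\ra M_1\times M_2\times M$$
has everywhere injective differential.
\end{prop}

\begin{proof}
Consider a point of $\widetilde\Gamma$, given by a triangle
$$F\stackrel{i}{\ra}E\stackrel{p}{\ra}G\stackrel{\xi}{\ra}F[1].$$
The equations of $\widetilde\Gamma$ have a derivative at this point, with values
in the fiber of $W^1$. Directions tangent to the fiber of $\bP(W^0)$ account for
the image of $\partial$. Modulo this image, the derivative along $M_1$ is, up to
sign,
$$\Ext^1(F,F)\ra\Ext^2(G,F),\qquad \alpha\mapsto\alpha\circ\xi.$$
Its Serre dual is
\begin{equation}\label{eqn:dual}
\Hom(F,G)\ra\Ext^1(F,F),\qquad u\mapsto\xi\circ u,
\end{equation}
which is injective by Corollary~\ref{coro:key}. So the equations are transverse,
and $\widetilde\Gamma$ is smooth of dimension eight. The fibers of $\pi$ are
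nonempty projective spaces, hence $\widetilde\Gamma$ is connected and $\pi$ is
birational.

The injectivity of (\ref{eqn:dual}) also shows that $\Hom(F,E)=\bC i$. The
kernel of $d\pi$ is $\Ext^1(G,F)/\bC\xi$, and $df$ sends the class of $\xi'$ to
$\pm\, i\circ\xi'\circ p\in\Ext^1(E,E)$. Suppose that this vanishes. Then
$i\circ\xi'=i'\circ\xi$ for some $i'\in\Hom(F,E)$. Since $i'$ is a multiple of
$i$ and $i\circ\xi=0$, we get $i\circ\xi'=0$. Hence
$\xi'\in\xi\circ\End(G)=\bC\xi$.
\end{proof}

\begin{prop}\label{prop:degree}
The morphism $f:\widetilde\Gamma\ra M$ is surjective of degree six.
\end{prop}

\begin{proof}
We may restrict to the dense open set where $x\neq y$ and the section $\xi$ of
(\ref{eqn:sections}) defines a smooth curve. Its points are the quadruples
$(C,x,y,P)$, where $C$ is a smooth curve of class $\ell$, the points $x,y\in C$
are distinct, and $P\in\widehat S$. Here $F=I_x\otimes P(C)$ and
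$G=I_y^{\vee}\otimes P[1]$, and $E$ is the cone of
$$I_y^{\vee}\otimes P\ra I_x\otimes P(C).$$
Away from $y$ this is the inclusion $P\subset I_x\otimes P(C)$. Near $y$ it is a
twist of the dual of the inclusion $\cO_S(-C)\subset I_y$. Thus $E$ is the line
bundle $P(C)|_C(y-x)$ on $C$.

In particular, $E$ determines $C$, and the fibers of $f$ on our open set are
those of the maps
$$C\times C\times\widehat S\ra\Pic^0(C),\qquad (x,y,P)\mapsto P|_C(y-x),$$
taken away from $x=y$. Let $\Theta$ be the principal polarization of
$\Pic^0(C)$. As $C$ has genus four, Poincar\'e's formula shows that the
difference map sends $[C\times C]$ to $\Theta^2$. The degree of the displayed
map is therefore the self-intersection of the pullback of $\Theta$ to
$\widehat S$. This pullback is given by the alternating form
$$(\alpha,\alpha')\mapsto\int_S\alpha\wedge\alpha'\wedge\ell$$
on $H^1(S,\bZ)$. It has type $(1,3)$, so its self-intersection is six. Thus $f$
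is generically six-to-one onto its image, which is all of $M$ because $M$ is
irreducible of dimension eight.
\end{proof}

We now pass to a fiber of $a$. Let $X_0=a^{-1}(z)\subset M$ for a general point
$z$ of $a(M)$, and put
$$A_0=\{(F,G)\in M_1\times M_2: a(F)+a(G)=z\}.$$
The complex $G=I_y^{\vee}\otimes P[1]$ has class $[\cO_y]-[P]$ in $K$-theory, so
$a(G)=(P^{-1},y)$ under the identification $\Pic^0(\widehat S)=S$. It follows
that $A_0$ projects isomorphically onto $M_1$. By additivity of $a$,
$$\Gamma:=f^{-1}(X_0)=\pi^{-1}(A_0).$$
Since $z$ is general, $\Gamma$ is a smooth fourfold of degree six over $X_0$.
Its fibers over $A_0$ are projective spaces, so it is connected and birational
to $A_0$.

Let $T\subset H^{ev}(S,\bQ)$ be the orthogonal complement of $e_1$ and $e_2$. By
(\ref{eqn:lattice}) and Witt cancellation, we have an isometry over $\bQ$
\begin{equation}\label{eqn:T}
T\simeq U\oplus U\oplus A_2(-1),
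\end{equation}
where $U$ is the hyperbolic plane. So $T$ has signature $(2,4)$ and determinant
$3$. For $\eta\in T$, the triangle (\ref{eqn:universal}) gives
$$f^*\theta(\eta)=\pi^*\bigl(\theta_{\cF}(\eta)+\theta_{\cG}(\eta)\bigr)$$
on $\Gamma$. We identify $T$ with its image under $\theta$, which is the
orthogonal complement in $H^2(X_0,\bQ)$ of the algebraic class
$h=\theta(e_1-e_2)$. Note that $q(h)=2$. In summary:

\begin{coro}\label{coro:special}
There are a smooth connected projective fourfold $\Gamma$ and a holomorphic
immersion
$$(\pi,f):\Gamma\ra A_0\times X_0$$
such that $\pi$ is birational, $f$ has degree six, and
$f^*T\subset\pi^*H^2(A_0,\bQ)$.
\end{coro}

\section{Clifford modules and Weil fourfolds}\label{sect:clifford}

We first work in any dimension. Let $A$ be an abelian variety and $X$ a
hyperk\"ahler manifold, both of dimension $2n$. Suppose given a smooth
projective variety $\Gamma$, a birational morphism $\pi:\Gamma\ra A$ and a
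surjective morphism $f:\Gamma\ra X$. Let $T\subset H^2(X,\bQ)$ be a
nondegenerate subspace such that $T_{\bC}$ contains the class $s_0$ of the
symplectic form, and $f^*T\subset\pi^*H^2(A,\bQ)$. Put $V=H_1(A,\bQ)$ and define
$$\kappa:T\ra H^2(A,\bQ)=\textstyle\bigwedge^2V^*
\qquad\text{by}\qquad \pi^*\kappa(\eta)=f^*\eta.$$
We regard $\kappa(\eta)$ as a map $V\ra V^*$. Let $C^+(T)$ be the even Clifford
algebra, with the convention $\eta^2=q(\eta)$.

The next lemma is an instance of the relation between $k$-symplectic structures
and Clifford modules, due to Soldatenkov and Verbitsky \cite{SV}.

\begin{lemm}\label{lemm:clifford}
If $q(\eta)\neq0$ then $\kappa(\eta)$ is invertible. There is an algebra
homomorphism $\rho:C^+(T)\ra\End(V)$ with
$$\rho(\eta^{-1}\eta')=\kappa(\eta)^{-1}\kappa(\eta')$$
for all $\eta,\eta'\in T_{\bC}$ with $q(\eta)\neq 0$.
\end{lemm}

\begin{proof}
Both $\pi^*$ and $f^*$ are injective ring homomorphisms, so
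Theorem~\ref{theo:HK}(1) can be transferred to $A$. If $q(\eta)\neq0$ then
$\kappa(\eta)^{2n}\neq0$, and $\kappa(\eta)$ is invertible. If $q(\eta)=0$ then
$\kappa(\eta)^{n+1}=0$, so $\kappa(\eta)$ has rank at most $2n$ and kernel of
dimension at least $2n$.

Fix $\eta_0\in T$ with $q(\eta_0)\neq 0$, and put
$u(\eta)=\kappa(\eta_0)^{-1}\kappa(\eta)$. Suppose that $\eta\perp\eta_0$ and
$q(\eta)\neq0$. Then $\eta-c\eta_0$ is isotropic for the two roots of
$c^2=-q(\eta)/q(\eta_0)$. Each root is thus an eigenvalue of $u(\eta)$ with an
eigenspace of dimension at least $2n$. Since $\dim V=4n$, we get
$$u(\eta)^2=-q(\eta)/q(\eta_0).$$
By continuity this holds for all $\eta\perp\eta_0$. These are the defining
relations among the generators $\eta_0^{-1}\eta$ of $C^+(T)$, so there is a
homomorphism with $\rho(\eta_0^{-1}\eta)=u(\eta)$ for all $\eta\in T$. The
stated formula follows from
$\eta^{-1}\eta'=(\eta_0^{-1}\eta)^{-1}(\eta_0^{-1}\eta')$.
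\end{proof}

Let $D$ be the connected component containing $s_0$ of the period domain
$$\{s\in\bP(T_{\bC}): q(s)=0,\ q(s+\overline s)>0\}.$$
We use the same letter for a point of $D$ and a vector representing it. For
$s=x+iy\in D$, put
$$J_s=\rho(y^{-1}x)\in\End(V_{\bR}).$$
Then $J_s^2=-1$, and the kernel of $\kappa(s)=\kappa(y)(J_s+i)$ is the
$(-i)$-eigenspace of $J_s$. We obtain a holomorphic family of complex tori
$$A_s=(V_{\bR}/H_1(A,\bZ),J_s),\qquad s\in D,$$
and $\kappa(s)$ is a holomorphic symplectic form on $A_s$. The class
$\kappa(s_0)$ has type $(2,0)$ on $A$, so its kernel is the antiholomorphic
tangent space of $A$. Hence $A_{s_0}=A$.

\begin{proof}[Proof of Theorem~\ref{theo:converse}]
Let $A\dashrightarrow X$ be dominant. Then $X$ is Moishezon and K\"ahler, hence
projective. Resolve the map by $\Gamma$, and let $T$ be the transcendental part
of $H^2(X,\bQ)$; it has signature $(2,r-2)$ for some $r$. The cokernel of
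$\pi^*$ on $H^2$ is spanned by divisor classes, so
$f^*T\subset\pi^*H^2(A,\bQ)$ and the discussion above applies.

The complex structure of $A$ lies in $\rho(C^+(T))\otimes\bR$. Thus submodules
of $V$ define abelian subvarieties, and endomorphisms of the module $V$ lie in
$\End(A)\otimes\bQ$. In particular, $V$ is a simple module. The algebra $C^+(T)$
has dimension $2^{r-1}$, and it is either simple or a product of two isomorphic
simple algebras. So $\dim V$ is a power of two.

If $\dim A=4$ and $\End(A)=\bZ$, then one simple factor of $C^+(T)$ is the
algebra of $8\times 8$ rational matrices. This forces $r=7$ or $r=8$. But in
signatures $(2,5)$ and $(2,6)$, the simple factors of the real even Clifford
algebra are matrix algebras over the quaternions, a contradiction.
\end{proof}

We return to $A=A_0$, $X=X_0$ and the space $T$ of (\ref{eqn:T}). The following
reflects the exceptional isomorphism $\Spin(2,4)\simeq\SU(2,2)$; compare
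\cite{Lo,OG,Ma}.

\begin{prop}\label{prop:weil}
Up to isogeny, the tori $A_s$ with $s\in D$ are precisely the abelian fourfolds
of split Weil type for $K=\bQ(\sqrt{-3})$. For very general $s$ we have
$\End(A_s)\otimes\bQ=K$, so that $A_s$ is simple.
\end{prop}

\begin{proof}
As $T$ has rank six and determinant $3$, the algebra $C^+(T)$ is central simple
of degree four over $K$. Since $\dim_{\bQ}V=8$, the homomorphism $\rho$
identifies it with $\End_K(V)$. The involution $*$ that reverses products of
vectors acts on $K$ by conjugation. It is therefore the adjoint involution of a
nondegenerate Hermitian form $H$ on $V$. Choose isotropic vectors
$\eta,\eta'\in T$ with $\eta\eta'+\eta'\eta=1$. Then $\epsilon=\eta\eta'$ is an
idempotent with $\epsilon^*=1-\epsilon$. So $V=\epsilon V\oplus\epsilon^*V$ is a
sum of two totally isotropic subspaces, and $H$ is hyperbolic.

The group $\Spin(T_{\bR})$ is semisimple and preserves $H$. It is thus contained
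in $\SU(V_{\bR},H)$, and the two are equal because the latter is connected and
both have dimension $15$. This group acts transitively on $D$, and the $J_s$
form a conjugacy class in it. The space $V_{\bR}$ is the orthogonal sum of the
subspaces $V_{\pm}$ on which $J_s$ acts as $\pm\sqrt{-3}/\sqrt3$. For $s=x+iy$,
the centralizer of $J_s$ preserves the positive plane spanned by $x$ and $y$, so
it is compact. Hence $H$ is definite on $V_+$ and on $V_-$. After replacing $H$
by $-H$ if necessary, $J_s$ arises from a decomposition (\ref{eqn:weil}). By
transitivity every such decomposition occurs, which proves the first assertion.

For very general $s$, an element of $\End(V)$ that commutes with $J_s$ commutes
with all $J_{s'}$, $s'\in D$. These span a nonzero ideal of the simple Lie
algebra $\bigwedge^2T_{\bR}\subset C^+(T_{\bR})$, hence all of it. This Lie
algebra generates $C^+(T_{\bR})$, and the commutant of $C^+(T)$ in $\End(V)$ is
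$K$.
\end{proof}

\section{Proof of the Main Theorem}

Consider the connected component containing $X_0$ of the moduli space of marked
hyperk\"ahler manifolds. By Theorem~\ref{theo:HK}, for each $s\in D$ it contains
a manifold $X_s$ with period $s$, unique up to bimeromorphic equivalence. The
class $h$ has type $(1,1)$ on $X_s$, so $X_s$ is projective. For very general
$s$, no nonzero vector of $T$ is orthogonal to $s$, and $X_s$ has Picard rank
one. Let
$$D'=\{s\in D:\text{there is a rational map }A_s\dashrightarrow X_s
\text{ of degree six}\}.$$
By Proposition~\ref{prop:weil}, it suffices to prove that $D'=D$.

We first show that $D'$ contains a neighborhood of $s_0$. Restrict the Kuranishi
family of $X_0$ to $D$ and trivialize it differentiably. Near $s_0$, we may then
regard the $A_s\times X_s$ as a smooth family of complex structures on the
manifold $A_0\times X_0$. Choose vectors representing the points $s$
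holomorphically. Then there are holomorphic symplectic forms $\omega_s$ on
$A_s\times X_s$, depending smoothly on $s$, with classes
$$[\omega_s]=p_2^*s-p_1^*\kappa(s).$$
For the immersion $g=(\pi,f)$ of Corollary~\ref{coro:special} we have
$$g^*[\omega_s]=f^*s-\pi^*\kappa(s)=0.$$
In particular, the holomorphic form $g^*\omega_{s_0}$ is exact, hence zero, and
$g$ is Lagrangian. For $s$ near $s_0$, Proposition~\ref{prop:deform} gives a
connected compact complex fourfold with a holomorphic map to $A_s\times X_s$,
whose projections have degrees one and six. Its image is the graph of a rational
map $A_s\dashrightarrow X_s$ of degree six. Together with
Proposition~\ref{prop:weil}, this already answers Question~\ref{ques:main}.

Now let $\Delta\subset D$ be any ball small enough that the $X_s$ can be chosen
in a holomorphic family over $\Delta$, with a continuous family of K\"ahler
metrics. Suppose that $D'\cap\Delta$ has nonempty interior. We claim that
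$\Delta\subset D'$. The claim implies that the interior of $D'$ is closed, and
since $D$ is connected, it finishes the proof.

Let $\Omega_1$ and $\Omega_2$ be the holomorphic four-forms on $A_s\times X_s$
with classes $p_1^*\kappa(s)^2$ and $p_2^*s^2$. Let $\gamma$ be a class in the
eighth integral homology group of the fibers, of degree one over the first
factor and degree six over the second. Define $\Delta_{\gamma}\subset\Delta$ to
be the set of $s$ such that $\gamma$ is the class of an effective cycle on
$A_s\times X_s$ and
\begin{equation}\label{eqn:CS}
\Bigl|\int_{\gamma}\Omega_1\wedge\overline{\Omega}_2\Bigr|^2=
\int_{\gamma}\Omega_1\wedge\overline{\Omega}_1\cdot
\int_{\gamma}\Omega_2\wedge\overline{\Omega}_2.
\end{equation}
Effective cycles of class $\gamma$ have locally bounded volume, so they form a
complex space that is proper over $\Delta$ (see \cite{Fu}). The first condition
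thus defines a closed analytic subset, and (\ref{eqn:CS}) is a real-analytic
equation in $s$. Hence $\Delta_{\gamma}$ is closed, and it is either nowhere
dense or equal to $\Delta$.

We check that $D'\cap\Delta=\bigcup_{\gamma}\Delta_{\gamma}$. A dominant
rational map $A_s\dashrightarrow X_s$ pulls back $\Omega_2$ to a constant
multiple of $\Omega_1$, so the class of its graph satisfies (\ref{eqn:CS}).
Conversely, let $s\in\Delta_{\gamma}$ and choose an effective cycle of class
$\gamma$. Both factors on the right of (\ref{eqn:CS}) are positive. By the
equality case of the Cauchy--Schwarz inequality, there is a constant $c\neq0$
such that $\Omega_2=c\,\Omega_1$ on every component of the cycle. A component
therefore dominates $X_s$ if and only if it dominates $A_s$. Exactly one
component dominates $A_s$; it has multiplicity one and is birational to $A_s$.
This component accounts for the whole degree over $X_s$, so it is the graph of a
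map of degree six, and $s\in D'$.

There are only countably many classes $\gamma$. By the Baire category theorem,
one of the sets $\Delta_{\gamma}$ has nonempty interior, and it is then all of
$\Delta$. This proves the claim, and with it Theorem~\ref{theo:main}. \qed

\end{document}
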